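\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\conv}{conv}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\Yh}{\hat{\mathbf{Y}}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{On Simple Proofs of the Optimality of Successive Decoding and
Gaussian Quantization for Uplink Cloud Radio Access Networks}
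\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives short, self-contained proofs of the optimality theorems
of Zhou, Xu, Yu, and Chen for compress-and-forward in the uplink of a
cloud radio access network (C-RAN). On the decoding side, a change of
variables turns the joint decoding constraints into Slepian--Wolf
inequalities, and the successive decoding constraints into the terms of
the chain rule. One separating hyperplane then shows that generalized
successive decoding attains the whole joint decoding region. The argument
covers individual fronthaul constraints, an extension due to Ghaddar and
Wang, and it needs no description of the corner points of the region. The
sum-rate optimality of decoding all quantization codewords first follows
from the one-user case. On the quantization side, the optimality of
Gaussian quantizers for Gaussian inputs is reduced to one real dimension,
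where it follows from Jensen's inequality, an integration by parts, and
the Cauchy--Schwarz inequality.
\end{abstract}

\section{Introduction}

In the uplink of a cloud radio access network (C-RAN), several users reach
a central processor (CP) through base-stations (BSs) whose fronthaul links
have finite capacity. Under compress-and-forward, each BS quantizes its
observation and sends a bin index. The CP thus faces two kinds of unknown
codewords, those of the users and those of the quantizers. It can search
for all of them at once, which is \emph{joint decoding}, or recover them
one at a time in any order, which is \emph{generalized successive
decoding}.

Zhou, Xu, Yu, and Chen~\cite{ZXYC} asked what is lost by decoding one
codeword at a time, and what is lost by using Gaussian quantizers. Their
main theorem on decoding \cite[Theorem~1]{ZXYC} says that the two decoders
have the same rate region under a sum fronthaul constraint. A companion
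result \cite[Theorem~2]{ZXYC} says that, for the sum rate, the quantization
codewords can all be decoded first. Their main theorem on quantization
\cite[Theorem~4]{ZXYC} says that Gaussian quantizers are optimal when the
inputs are Gaussian. This paper proves all three statements by simpler
arguments.

First, we observe that users and BSs need not be treated differently. After
the sign of each user rate is reversed and each coordinate is shifted by a
constant, all the codewords enter the rate constraints in the same way. The
decoding theorem then comes down to the chain rule.

Second, we observe that the matrix inequality behind the quantization
theorem splits into scalar inequalities in a suitable eigenbasis. The
scalar inequality has a direct proof by a quantile transformation.

\subsection{Related Work}

The regions studied here come from \cite{Sand09} for joint decoding, from
\cite{Sand08} for successive decoding, and from \cite{ZhouYu,ZXYC} for
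interleaved orders. The proof of the decoding theorem in \cite{ZXYC}
follows a method of Courtade and Weissman~\cite{CW}. It fixes the total
fronthaul capacity, verifies that a truncated set function is submodular,
lists the extreme points of its polyhedron, and matches them, in two cases,
with explicit mixtures of decoding orders. A second computation of this
kind gives the sum-rate theorem, and the same technique is used in
\cite{AZCS}. For a single source, the sum-rate theorem goes back to Wu and
Xie~\cite{WuXie}, as does the idea of discarding some of the relays.

The extension to individual fronthaul constraints was conjectured in
\cite{ZXYC} and established by Ghaddar and Wang \cite[Theorem~1]{GW}. Theirs
is the closest earlier work and the simplest earlier proof known to us. It
already treats rates and capacities as coordinates of one polyhedron. It
generates points by an iterative procedure, solves the recursion
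\cite[Lemma~2]{GW}, shows that the outputs are corner points
\cite[Lemma~3]{GW}, and concludes from the resulting list of all corner
points. In our proof, the change of variables makes the recursion
unnecessary, and separation replaces the study of corner points.

Both of these devices have antecedents. Reading channel coding and
quantization rates as shifted Slepian--Wolf rates~\cite{SW} is familiar
from random binning~\cite{YAG}. Ordering the coordinates by the weights of
a linear functional is the greedy principle of Edmonds~\cite{Edmonds}, and
Derks~\cite{Derks} combined it with separation to prove that the core of a
cooperative game lies in the Weber set. We give this short argument in
full.

The proof of the quantization theorem in \cite{ZXYC} adapts a technique of
Ekrem and Ulukus~\cite{EU}, which is also the basis of the later converse
in \cite{UAZ}. It quotes two results: a matrix form of Stam's inequality
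between entropy and Fisher information~\cite{Stam}, and an identity between
Fisher information and estimation error. We keep the choice of Gaussian
quantizer made in \cite{ZXYC}, but quote neither result. In their place we
prove Lemma~\ref{lem:scalar}, which is a one-dimensional conditional form
of Stam's inequality. The idea of its proof, monotone transport to a
Gaussian, is borrowed from Cordero-Erausquin~\cite{CE} and
Rioul~\cite{Rioul}.

\subsection{Main Contributions}

The theorems of this paper are known; the contribution lies in the proofs.
\begin{itemize}
\item The equivalence of joint and generalized successive decoding is
proved under individual, and hence also sum, fronthaul constraints. The
only tools are the chain rule, the fact that conditioning reduces entropy,
and the separation of a point from a closed convex set.
\item The sum-rate optimality of successive decoding is deduced from the
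one-user case of this equivalence, with no second polyhedral argument.
\item The optimality of Gaussian quantization is proved without Fisher
information matrices, the de Bruijn identity, or the entropy power
inequality.
\end{itemize}
The constant-gap bound and the convex programs of \cite{ZXYC} are not
revisited.

\subsection{Paper Organization and Notation}

Section~\ref{sec:regions} defines the model and the regions.
Section~\ref{sec:decoding} presents the two decoding theorems, whose proofs
form Appendices~\ref{app:gsd} and~\ref{app:sum}. Section~\ref{sec:gauss}
treats Gaussian quantization, and Section~\ref{sec:conclusion} concludes.

Notation: We write $R(\cT)=\sum_{k\in\cT}R_k$ and
$\bX_\cT=(\bX_k)_{k\in\cT}$, and likewise for other indexed families. The
symbols $(\cdot)^\dagger$, $|\cdot|$, and $\conv$ stand for conjugate
transpose, the determinant of a matrix, and convex hull.

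\section{Rate-Fronthaul Regions for Uplink C-RAN}
\label{sec:regions}

\subsection{Channel Model}

Let $\cK$ be a set of $K$ users and $\cL$ a disjoint set of $L$ BSs, each
with finitely many antennas. BS $\ell$ has a fronthaul link of capacity
$C_\ell$ and observes
\begin{equation}
\bY_\ell=\sum_{k\in\cK}\bH_{\ell,k}\bX_k+\bZ_\ell .
\end{equation}
The noises $\bZ_\ell\sim\mathcal{CN}(\mathbf 0,\mathbf\Sigma_\ell)$, with
$\mathbf\Sigma_\ell\succ\mathbf 0$, are independent of each other and of
the inputs. Throughout, $p$ denotes a choice
$\prod_k p(\mathbf x_k)\prod_\ell p(\hat{\mathbf y}_\ell|\mathbf y_\ell)$
of independent inputs, subject to finite power constraints, and of
quantizers. Thus $\Yh_\ell$ depends on the other variables only through
$\bY_\ell$, and the pairs $(\bY_\ell,\Yh_\ell)$ are conditionally
independent given $\bX_\cK$. The power constraints give
$I(\bX_\cK;\bY_\cL)<\infty$.

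\subsection{Joint, Successive, and Generalized Successive Decoding}

Put $\cV=\cK\cup\cL$, and name the codeword variables uniformly:
\begin{equation*}
U_k=\bX_k\quad(k\in\cK),\qquad U_\ell=\Yh_\ell\quad(\ell\in\cL).
\end{equation*}
A decoding order $\pi$ is a linear order on $\cV$. We write $\cA_v$ for the
set of elements that precede $v$ in $\pi$.

\begin{defn}
For fixed $p$, the following regions consist of points
$(R,C)\in\mathbb R_+^{K+L}$. The joint decoding region $\cP_{JD}(p)$ is
given by
\begin{multline}\label{eq:JD}
R(\cT)\le C(\cS)-\sum_{\ell\in\cS}I(\bY_\ell;\Yh_\ell|\bX_\cK)\\
+I(\bX_\cT;\Yh_{\cS^c}|\bX_{\cT^c})
\end{multline}
for all $\cT\subseteq\cK$ and $\cS\subseteq\cL$. The successive decoding
region $\cP_{SD}(p)$ is given by
\begin{equation}\label{eq:SD}
\begin{aligned}
R(\cT)&\le I(\bX_\cT;\Yh_\cL|\bX_{\cT^c}),&&\cT\subseteq\cK,\\
C(\cS)&\ge I(\bY_\cS;\Yh_\cS|\Yh_{\cS^c}),&&\cS\subseteq\cL .
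\end{aligned}
\end{equation}
The region $\cP_\pi(p)$ of generalized successive decoding in the order
$\pi$ is given by
\begin{equation}\label{eq:GSD}
\begin{aligned}
R_k&\le I(\bX_k;\Yh_{\cA_k\cap\cL}|\bX_{\cA_k\cap\cK}),&&k\in\cK,\\
C_\ell&\ge I(\bY_\ell;\Yh_\ell|U_{\cA_\ell}),&&\ell\in\cL .
\end{aligned}
\end{equation}
The point with equality throughout \eqref{eq:GSD} is called the
\emph{successive point} of $\pi$. Finally, $\cP^*_{JD}$, $\cP^*_{SD}$, and
$\cP^*_{GSD}$ are the closed convex hulls of the respective unions over all
$p$ (and all $\pi$).
\end{defn}

These are the regions of \cite[Propositions~1--3]{ZXYC}. We write the
inequalities as non-strict, which is how the proofs in \cite{ZXYC} use
them. None of our arguments alters the input distribution, so the results
also hold when that distribution is fixed.

Two conventions will be used. First, we assume that
$I(\bY_\ell;\Yh_\ell)<\infty$ for all $\ell$. Otherwise the regions are all
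empty. Indeed, each of them imposes, for some
$\cA\subseteq\cV\setminus\{\ell\}$,
\begin{equation*}
C_\ell\ge I(\bY_\ell;\Yh_\ell|U_\cA)
\ge I(\bY_\ell;\Yh_\ell)-I(\bX_\cK;\bY_\ell).
\end{equation*}
Second, we say that $(R',C')$ \emph{dominates} $(R,C)$ if $R'\ge R$ and
$C'\le C$ coordinatewise. Each region is preserved when the rates are
multiplied by factors in $[0,1]$ and a nonnegative vector is added to $C$.
These maps are affine. Hence a convex hull of such regions contains every
nonnegative point that one of its points dominates.

\section{Optimality of Successive Decoding}
\label{sec:decoding}

\subsection{Generalized Successive Decoding under Individual or Sum
Fronthaul Constraints}

\begin{thm}\label{thm:gsd}
For every $p$,
\begin{equation}
\cP_{JD}(p)=\conv\bigcup_\pi\cP_\pi(p).
\end{equation}
Consequently $\cP^*_{JD}=\cP^*_{GSD}$. In particular, the two decoders
achieve the same rate region for any given capacities $C_1,\ldots,C_L$, and
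also under any constraint $\sum_\ell C_\ell\le C_{\mathrm{tot}}$.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:gsd}.
\end{IEEEproof}

The last assertion is \cite[Theorem~1]{ZXYC}. The proof rests on the
substitution
\begin{equation}\label{eq:shift}
r_k=H(\bX_k)-R_k,\qquad r_\ell=C_\ell+H(\Yh_\ell|\bY_\ell).
\end{equation}
One may think of $r_v$ as the amount of information about $U_v$ that the CP
holds before decoding. It comes from the redundancy of the code for a user,
and from the fronthaul message and the sparsity of the quantization
codebook for a BS. In these coordinates, joint decoding asks that
$r(\cB)\ge H(U_\cB|U_{\cV\setminus\cB})$ for every $\cB\subseteq\cV$.
Decoding in the order $\pi$ asks that $r_v\ge H(U_v|U_{\cA_v})$ for every
$v$.

\subsection{Successive Decoding for the Sum Rate}

\begin{thm}\label{thm:sum}
The regions $\cP^*_{SD}$ and $\cP^*_{JD}$ have the same image under the map
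$(R,C)\mapsto(R(\cK),C)$. In particular, for any given $C_1,\ldots,C_L$,
the maximum sum rates of successive and joint decoding are equal.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:sum}.
\end{IEEEproof}

This is \cite[Theorem~2]{ZXYC}. The reason it holds is that, for the sum
rate, the users can be merged into one. A quantization codeword decoded
after that single message is of no use, so its BS can be switched off.

\section{Gaussian Quantization under Gaussian Input}
\label{sec:gauss}

\subsection{Gaussian Quantizers}

Fix inputs $\bX_k\sim\mathcal{CN}(\mathbf 0,\mathbf K_k)$. Absorb
$\mathbf K_k^{1/2}$ into the channel matrices and multiply $\bY_\ell$ by
$\mathbf\Sigma_\ell^{-1/2}$. This changes none of the mutual informations
in \eqref{eq:JD}, so we may assume that every $\bX_k$ and every $\bZ_\ell$
has law $\mathcal{CN}(\mathbf 0,\bI)$.

For $\mathbf 0\preceq\bB_\ell\prec\bI$, the \emph{Gaussian quantizer} with
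parameter $\bB_\ell$ is
\begin{equation*}
\Yh^G_\ell=\bB_\ell^{1/2}\bY_\ell+\bZ'_\ell,\qquad
\bZ'_\ell\sim\mathcal{CN}(\mathbf 0,\bI-\bB_\ell),
\end{equation*}
with $\bZ'_\ell$ independent of everything else. For invertible $\bB_\ell$,
this is equivalent to adding noise of covariance $\bB_\ell^{-1}-\bI$ to
$\bY_\ell$. A singular $\bB_\ell$, which is also allowed in \cite{ZXYC},
discards some directions. Given $\bX_\cK$, the covariance of $\Yh^G_\ell$
is $\bI$. Therefore
\begin{align}
I(\bY_\ell;\Yh^G_\ell|\bX_\cK)&=-\log|\bI-\bB_\ell|,\label{eq:G1}\\
I(\bX_\cT;\Yh^G_{\cS^c}|\bX_{\cT^c})&=\log|\mathbf G_{\cT,\cS}|,
\label{eq:G2}
\end{align}
where $\bH_{\ell,\cT}$ is the channel matrix from $\bX_\cT$ to $\bY_\ell$
and
\begin{equation*}
\mathbf G_{\cT,\cS}=\bI+\sum_{\ell\in\cS^c}
\bH_{\ell,\cT}^\dagger\bB_\ell\bH_{\ell,\cT}.
\end{equation*}

\subsection{Optimality of Gaussian Quantizers}

We first prove the scalar inequality that is needed, and then the theorem.

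\begin{lemma}\label{lem:scalar}
Let $\xi$ and $N$ be real, jointly Gaussian, and of mean zero, with
$\E[\xi^2]=\E[\xi N]=1$. Put $s=\E[N^2]$ and $A=\xi-N/s$. If $N$ is
independent of $(A,\Theta)$, then
\begin{equation}
I(\xi;\Theta)\le\tfrac12\log\E\big[\E[N|\xi,\Theta]^2\big].
\end{equation}
\end{lemma}

\begin{IEEEproof}
Let $\phi$ and $\Phi$ be the standard normal density and distribution
function. Given $\Theta=\theta$, the law of $\xi=A+N/s$ is a convolution
with a Gaussian. It therefore has a positive continuous density $f_\theta$,
with distribution function $F_\theta$. The map
$\psi_\theta=\Phi^{-1}\circ F_\theta$ is increasing and continuously
differentiable, and $f_\theta=\phi(\psi_\theta)\psi_\theta'$. The variable
$W=\psi_\Theta(\xi)$ is standard normal, so
$\E\log\phi(W)=\E\log\phi(\xi)$. By Jensen's inequality,
\begin{equation*}
I(\xi;\Theta)=\E\log\frac{f_\Theta(\xi)}{\phi(\xi)}
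=\E\log\psi_\Theta'(\xi)\le\log\E[\psi'_\Theta(\xi)].
\end{equation*}
For any increasing, continuously differentiable $\chi$, Gaussian
integration by parts gives
\begin{equation*}
s\,\E[\chi'(N)]=\E[N(\chi(N)-\chi(0))].
\end{equation*}
No growth condition is needed, since the identity is Tonelli's theorem on
each half-line. Condition on $(A,\Theta)$, take
$\chi(n)=\psi_\Theta(A+n/s)$, and note that $NW$ is integrable. This yields
\begin{equation*}
\E[\psi'_\Theta(\xi)]=\E[NW]=\E\big[\E[N|\xi,\Theta]\,W\big].
\end{equation*}
Since $\E[W^2]=1$, the Cauchy--Schwarz inequality finishes the proof.
\end{IEEEproof}

\begin{thm}\label{thm:gauss}
Let $p$ consist of Gaussian inputs and arbitrary quantizers. There is a
choice $p^G$ with the same inputs and with Gaussian quantizers such that
$\cP_{JD}(p)\subseteq\cP_{JD}(p^G)$. Hence, for fixed Gaussian inputs and
any fronthaul capacities, Gaussian quantizers achieve the entire joint
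decoding rate region.
\end{thm}

\begin{IEEEproof}
Define
\begin{equation*}
\bM_\ell=\E[\bZ_\ell|\bX_\cK,\Yh_\ell],\qquad
\bB_\ell=\E[\bM_\ell\bM_\ell^\dagger].
\end{equation*}
The error $\bZ_\ell-\bM_\ell$ has covariance $\bI-\bB_\ell$. A complex
vector with covariance $\mathbf Q$ has differential entropy at most
$\log|\pi e\mathbf Q|$ \cite{NM}, so
\begin{align}
I(\bY_\ell;\Yh_\ell|\bX_\cK)
&=h(\bZ_\ell)-h(\bZ_\ell-\bM_\ell|\bX_\cK,\Yh_\ell)\nonumber\\
&\ge-\log|\bI-\bB_\ell|.\label{eq:first}
\end{align}
The left side is finite, so $\mathbf 0\preceq\bB_\ell\prec\bI$. Let $p^G$
use these parameters. In view of \eqref{eq:JD} and
\eqref{eq:G1}--\eqref{eq:G2}, it remains to show that
\begin{equation}\label{eq:second}
I(\bX_\cT;\Yh_{\cS^c}|\bX_{\cT^c})\le\log|\mathbf G_{\cT,\cS}|
\end{equation}
for all $\cT$ and $\cS$. Consider
\begin{align*}
\bN&=\bX_\cT-\sum_{\ell\in\cS^c}\bH_{\ell,\cT}^\dagger\bZ_\ell,\\
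\bD&=\bX_\cT-\sum_{\ell\in\cS^c}\bH_{\ell,\cT}^\dagger\bM_\ell .
\end{align*}
The Gaussian vector $\bN$ satisfies $\E[\bN\bX_\cT^\dagger]=\bI$. It is
uncorrelated with $\bX_{\cT^c}$, and also with $\bY_{\cS^c}$, because
$\E[\bN\bY_\ell^\dagger]=\bH_{\ell,\cT}^\dagger-\bH_{\ell,\cT}^\dagger
=\mathbf 0$ for $\ell\in\cS^c$. Given $\bX_\cK$, the pairs
$(\bZ_\ell,\Yh_\ell)$ are independent and each $\bM_\ell$ has mean zero.
Hence
\begin{equation}\label{eq:D}
\bD=\E[\bN|\bX_\cK,\Yh_{\cS^c}],\qquad
\E[\bD\bD^\dagger]=\mathbf G_{\cT,\cS}.
\end{equation}

Let $\mathbf u_1,\ldots,\mathbf u_m$ be an orthonormal eigenbasis of
$\mathbf G_{\cT,\cS}$. Give each $\mathbf a\in\mathbb C^m$ the $2m$ real
coordinates $\sqrt2\,\mathrm{Re}(\mathbf u_j^\dagger\mathbf a)$ and
$\sqrt2\,\mathrm{Im}(\mathbf u_j^\dagger\mathbf a)$, numbered $2j-1$ and
$2j$. Let $\xi_i$, $N_i$, and $D_i$ be the coordinates of $\bX_\cT$, $\bN$,
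and $\bD$. By circular symmetry, the $\xi_i$ are independent standard
normal variables, and $\E[N_i\xi_{i'}]=\delta_{ii'}$.

Set $\Theta_i=(\Yh_{\cS^c},\bX_{\cT^c},\xi_1,\ldots,\xi_{i-1})$. The
variable $N_i$ is jointly Gaussian with, and uncorrelated with,
\begin{equation*}
\big(\xi_i-N_i/\E[N_i^2],\ \bY_{\cS^c},\ \bX_{\cT^c},\
\xi_1,\ldots,\xi_{i-1}\big).
\end{equation*}
It is therefore independent of this tuple. It stays independent when
$\Yh_{\cS^c}$ is appended, since $\Yh_{\cS^c}$ is generated from
$\bY_{\cS^c}$ alone. Thus Lemma~\ref{lem:scalar} applies to
$(\xi_i,N_i,\Theta_i)$. By \eqref{eq:D}, we have
$\E[N_i|\xi_i,\Theta_i]=\E[D_i|\xi_i,\Theta_i]$, whose second moment is at
most $\E[D_i^2]$. The chain rule, the lemma, and the concavity of the
logarithm now give
\begin{align*}
I(\bX_\cT;\Yh_{\cS^c}|\bX_{\cT^c})
&=\sum_{i=1}^{2m}I(\xi_i;\Theta_i)
\le\sum_{i=1}^{2m}\tfrac12\log\E[D_i^2]\\
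&\le\sum_{j=1}^m\log\frac{\E[D_{2j-1}^2]+\E[D_{2j}^2]}{2}\\
&=\sum_{j=1}^m\log\big(\mathbf u_j^\dagger\mathbf G_{\cT,\cS}
\mathbf u_j\big)=\log|\mathbf G_{\cT,\cS}|.
\end{align*}
This is \eqref{eq:second}.
\end{IEEEproof}

Theorem~\ref{thm:gauss} is \cite[Theorem~4]{ZXYC}. Together with
Theorem~\ref{thm:gsd}, it shows that for Gaussian inputs, Gaussian
quantizers are also optimal for generalized successive decoding under
individual fronthaul constraints.

\section{Conclusion}
\label{sec:conclusion}

This paper gives elementary proofs of three optimality theorems for
compress-and-forward in uplink C-RAN. The joint decoding region is a
reflected and shifted Slepian--Wolf region, and this explains why mixtures
of decoding orders exhaust it. The sum-rate theorem is the one-user case
with the unneeded BSs switched off. The optimality of Gaussian quantization
is a scalar inequality applied along the eigenvectors of one matrix.

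\appendices

\section{Proof for Generalized Successive Decoding}
\label{app:gsd}

We prove Theorem~\ref{thm:gsd}. Only two properties of entropy are used:
the chain rule, and
\begin{equation*}
H(U_\cB|\Theta)-H(U_\cB|\Theta,\Theta')=I(U_\cB;\Theta'|\Theta)\ge0 .
\end{equation*}
To allow arbitrary alphabets, we take entropies relative to the marginal
laws, that is,
\begin{equation*}
H(U_\cB|\Theta)
=-D\Big(P_{U_\cB|\Theta}\,\Big\|\prod_{v\in\cB}P_{U_v}\,\Big|\,
P_\Theta\Big).
\end{equation*}
Both properties are then instances of the chain rule for relative entropy.
Every entropy below is a sum of terms $-I(U_v;U_\cA)$, with $v\notin\cA$,
or $-I(\bY_\ell;\Yh_\ell)$, and so it is finite. For finite alphabets,
ordinary entropy works equally well.

\emph{Step 1: Change of variables.} The inputs are independent, and the
$\Yh_\ell$ are conditionally independent given $\bX_\cK$. Hence
\begin{multline*}
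I(\bX_\cT;\Yh_{\cS^c}|\bX_{\cT^c})\\
=\sum_{k\in\cT}H(\bX_k)-H(\bX_\cT|\bX_{\cT^c},\Yh_{\cS^c})
\end{multline*}
and
\begin{multline*}
\sum_{\ell\in\cS}I(\bY_\ell;\Yh_\ell|\bX_\cK)\\
=H(\Yh_\cS|\bX_\cK,\Yh_{\cS^c})-\sum_{\ell\in\cS}H(\Yh_\ell|\bY_\ell).
\end{multline*}
Insert these in \eqref{eq:JD}, and put $\cB=\cT\cup\cS$. With $r$ as in
\eqref{eq:shift}, the chain rule turns \eqref{eq:JD} into
\begin{equation}\label{eq:SW}
r(\cB)\ge H(U_\cB|U_{\cV\setminus\cB}),\qquad\cB\subseteq\cV .
\end{equation}
The right sides of \eqref{eq:GSD} equal $H(\bX_k)-H(\bX_k|U_{\cA_k})$ and
$H(\Yh_\ell|U_{\cA_\ell})-H(\Yh_\ell|\bY_\ell)$. So \eqref{eq:GSD} becomes
\begin{equation}\label{eq:chain}
r_v\ge r^\pi_v:=H(U_v|U_{\cA_v}),\qquad v\in\cV .
\end{equation}

\emph{Step 2: Every order satisfies \eqref{eq:SW}.} Conditioning reduces
entropy, so
\begin{equation}\label{eq:tail}
r^\pi(\cB)\ge\sum_{v\in\cB}H(U_v|U_{\cA_v},U_{\cV\setminus\cB})
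=H(U_\cB|U_{\cV\setminus\cB}).
\end{equation}
Equality holds when $\cB$ is a final segment of $\pi$, since then
$\cV\setminus\cB\subseteq\cA_v$ for all $v\in\cB$. By \eqref{eq:tail}, the
convex set $\cP_{JD}(p)$ contains every $\cP_\pi(p)$.

\emph{Step 3: Mixtures of orders suffice.} Suppose that $r$ satisfies
\eqref{eq:SW} but lies outside the closed convex set
$\mathcal Q=\conv\{r^\pi\}_\pi+\mathbb R_+^\cV$. Then there is a vector $w$
with $w\cdot r<w\cdot q$ for all $q\in\mathcal Q$. The form of $\mathcal Q$
forces $w\ge0$. Let $\pi$ list $\cV$ in nondecreasing order of $w_v$. For
each $t\ge0$, the set $\cB_t=\{v:w_v>t\}$ is a final segment of $\pi$. By
\eqref{eq:SW} and the equality case of \eqref{eq:tail},
\begin{equation*}
w\cdot r=\int_0^\infty r(\cB_t)\,dt
\ge\int_0^\infty r^\pi(\cB_t)\,dt=w\cdot r^\pi ,
\end{equation*}
which is a contradiction. Hence $r\in\mathcal Q$. In the original
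coordinates, this says that each point of $\cP_{JD}(p)$ is dominated by a
convex combination of successive points. It therefore lies in
$\conv\bigcup_\pi\cP_\pi(p)$. Taking closed convex hulls over $p$ gives
$\cP^*_{JD}=\cP^*_{GSD}$.\hfill$\blacksquare$

\section{Proof for the Sum Rate}
\label{app:sum}

We prove Theorem~\ref{thm:sum}. In the coordinates \eqref{eq:shift}, the
constraints \eqref{eq:SD} read
\begin{equation}\label{eq:SDr}
r(\cT)\ge H(\bX_\cT|\bX_{\cT^c},\Yh_\cL),\quad
r(\cS)\ge H(\Yh_\cS|\Yh_{\cS^c}).
\end{equation}
Adding them, and conditioning the second entropy also on $\bX_{\cT^c}$,
gives \eqref{eq:SW}. Thus $\cP^*_{SD}\subseteq\cP^*_{JD}$. Moreover, if an
order puts all BSs first, then its successive point satisfies
\eqref{eq:SDr}. This is \eqref{eq:tail}, applied once to $\cV$ with
$\cB=\cT$, and once to $\cL$ alone with $\cB=\cS$.

Now let $(R,C)\in\cP_{JD}(p)$. The constraints \eqref{eq:JD} with
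$\cT=\emptyset$ and $\cT=\cK$ place $(R(\cK),C)$ in the joint decoding
region of the network with the single user $\bX_\cK$. By
Theorem~\ref{thm:gsd}, it is dominated by a convex combination of
successive points of that network.

Take one of these points, and let $\cA$ be the set of BSs that precede the
user. Its rate is $I(\bX_\cK;\Yh_\cA)$. Replace $\Yh_\ell$ by a constant
for each $\ell\notin\cA$. In the $K$-user network, decode the BSs of $\cA$
in the same order as before, then the other BSs, and then the users. The
new successive point lies in $\cP^*_{SD}$ by the first paragraph. Its sum
rate is $I(\bX_\cK;\Yh_\cA)$ by the chain rule. Its capacities are
unchanged on $\cA$ and are zero elsewhere.

Averaging the new points gives a point of $\cP^*_{SD}$ with sum rate at
least $R(\cK)$ and capacities at most $C$. So the image of $\cP^*_{SD}$
contains the image of every $\cP_{JD}(p)$. This image is convex. It is also
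closed, since nonnegative rate vectors with bounded sums are bounded. It
therefore contains the image of $\cP^*_{JD}$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{ZXYC}
Y.~Zhou, Y.~Xu, W.~Yu, and J.~Chen, ``On the optimal fronthaul compression
and decoding strategies for uplink cloud radio access networks,''
\emph{IEEE Trans. Inf. Theory}, vol.~62, no.~12, 2016, arXiv:1608.05768.

\bibitem{Sand09}
A.~Sanderovich, O.~Somekh, H.~V. Poor, and S.~Shamai, ``Uplink macro
diversity of limited backhaul cellular network,'' \emph{IEEE Trans. Inf.
Theory}, vol.~55, no.~8, 2009.

\bibitem{Sand08}
A.~Sanderovich, S.~Shamai, Y.~Steinberg, and G.~Kramer, ``Communication via
decentralized processing,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~7,
2008.

\bibitem{ZhouYu}
L.~Zhou and W.~Yu, ``Uplink multicell processing with limited backhaul via
per-base-station successive interference cancellation,'' \emph{IEEE J. Sel.
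Areas Commun.}, vol.~31, no.~10, 2013.

\bibitem{CW}
T.~A. Courtade and T.~Weissman, ``Multiterminal source coding under
logarithmic loss,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014.

\bibitem{AZCS}
I.~Estella Aguerri, A.~Zaidi, G.~Caire, and S.~Shamai, ``On the capacity of
cloud radio access networks with oblivious relaying,'' \emph{IEEE Trans.
Inf. Theory}, vol.~65, no.~7, 2019.

\bibitem{WuXie}
X.~Wu and L.-L. Xie, ``On the optimal compressions in the
compress-and-forward relay schemes,'' \emph{IEEE Trans. Inf. Theory},
vol.~59, no.~5, 2013.

\bibitem{GW}
N.~Ghaddar and L.~Wang, ``Low-complexity coding techniques for cloud radio
access networks,'' 2024, arXiv:2408.14565.

\bibitem{SW}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information
sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, 1973.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output
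statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60,
no.~11, 2014.

\bibitem{Edmonds}
J.~Edmonds, ``Submodular functions, matroids, and certain polyhedra,'' in
\emph{Combinatorial Structures and Their Applications}. Gordon and Breach,
1970, pp.~69--87.

\bibitem{Derks}
J.~J.~M. Derks, ``A short proof of the inclusion of the core in the Weber
set,'' \emph{Int. J. Game Theory}, vol.~21, pp.~149--150, 1992.

\bibitem{EU}
E.~Ekrem and S.~Ulukus, ``An outer bound for the vector Gaussian CEO
problem,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, 2014.

\bibitem{UAZ}
Y.~U\u{g}ur, I.~Estella Aguerri, and A.~Zaidi, ``Vector Gaussian CEO
problem under logarithmic loss and applications,'' 2018, arXiv:1811.03933.

\bibitem{Stam}
A.~J. Stam, ``Some inequalities satisfied by the quantities of information
of Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, pp.~101--112, 1959.

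\bibitem{CE}
D.~Cordero-Erausquin, ``Some applications of mass transport to
Gaussian-type inequalities,'' \emph{Arch. Ration. Mech. Anal.}, vol.~161,
pp.~257--269, 2002.

\bibitem{Rioul}
O.~Rioul, ``Yet another proof of the entropy power inequality,'' \emph{IEEE
Trans. Inf. Theory}, vol.~63, no.~6, 2017, arXiv:1606.05969.

\bibitem{NM}
F.~D. Neeser and J.~L. Massey, ``Proper complex random processes with
applications to information theory,'' \emph{IEEE Trans. Inf. Theory},
vol.~39, no.~4, 1993.

\end{thebibliography}

\end{document}
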